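# Why does the replica formula hold on Gaussian mixtures? A short proof of exact asymptotics and Gaussian universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pesce, Krzakala, Loureiro and Stephan gave a formula for the training and test errors of convex generalized linear estimation on a Gaussian mixture with single-index labels. They deduced conditions under which the mixture behaves like a single Gaussian. We give a short, self-contained proof of both results. A solution of the replica equations provides an explicit approximate saddle point of Gordon's auxiliary problem, and this is checked by convexity and the Cauchy–Schwarz inequality. The proof uses no message passing and no reduction to a scalar optimization problem. It allows nonsmooth losses, nonsmooth nonseparable penalties, and arbitrary bounded covariances.

## 1 Introduction

When the number of samples is proportional to the dimension, the errors of a convex estimator can often be read from a few self-consistent equations. Pesce et al. [1] derived such equations for Gaussian mixtures labelled by a teacher, and used them to decide when the cluster means matter. Their derivation uses the replica method. For rigor they point to an adaptation of the approximate message passing (AMP) proof of [2].

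Our approach starts from the answer. The equations define a random weight vector and, for each sample, a prediction and a residual. We verify that these nearly satisfy the optimality conditions of a Gaussian comparison problem, so that problem never has to be solved.

### 1.1 Main results

- **Exact asymptotics.** Theorem 3.1 proves the main formula of [1] (Proposition 3.1 and Appendix A.1 there). The whole proof is in Appendix A. Besides elementary convexity and probability, it uses only the Gaussian Poincaré inequality and the Gaussian interpolation formula.
- **Universality.** The verification tolerates small errors in the equations. Mean universality and Gaussian universality (Proposition 3.2 and Theorem 3.3 of [1]) then follow in a few lines.
- **The fixed point.** The statement in [1] presupposes a unique solution of the equations. Proposition 3.2 proves uniqueness, and existence under a mild condition that cannot simply be dropped. The other proofs do not use it.

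### 1.2 Related works

**Exact asymptotics:** The AMP route [2] constructs an iteration, invokes a state evolution theorem, and proves that the iterates approach the estimator. A second route starts from Gordon's inequality [3], made two-sided by convexity [4, 5]. It usually reduces the auxiliary problem to a scalar min-max problem, exchanges the order of optimization, and proves uniform convergence and uniqueness of the optimizer [6]. Akhtiamov et al. [7] extended this route to several covariances. Lemma A.6 is their comparison, reproved here by Gordon's argument.

The closest precedent for our verification is the analysis of the Lasso in [8, 9], where a proximal estimator built from the fixed point is shown to nearly minimize Gordon's objective. We construct the dual variable as well, which handles general losses and several clusters at once. Malik and Hassibi [10] relate the optimality conditions of the auxiliary problem to AMP fixed points, under an assumed coupling. Zhang et al. [11] treat non-Gaussian data by a cavity Hamilton–Jacobi argument, for smooth losses of bounded slope. The Hilbert space method of Appendix C comes from [12, 13].

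**Gaussian universality:** The symmetry argument in Appendix B is that of [1], which builds on the random-label case [14]. Dandi et al. [15] reduce more general mixtures to Gaussian mixtures.

## 2 Setting & motivation

**Model 2.1** (Gaussian mixture with a teacher). The samples $(x_i,y_i)_{i\le n}$ are independent. Each belongs to a cluster $c\in\{1,\dots,K\}$ with fixed probability $p_c>0$, and then
$$x_i\sim\mathcal N(\mu_c,\Sigma_c),\qquad y_i\sim P_0(\cdot\mid w_0^\top x_i).$$

The ratio $\alpha=n/d$ has a positive finite limit as $d\to\infty$. The estimator $\hat w$ minimizes
$$R(w)=\frac1d\sum_{i=1}^n\ell(y_i,x_i^\top w)+r(w).\tag{1}$$
Our $w,w_0,\mu_c$ are the vectors $\theta,\theta_0,\mu_c$ of [1] divided by $\sqrt d$. The errors are
$$\varepsilon_{\rm tr}=\frac1n\sum_i\ell(y_i,x_i^\top\hat w),\qquad \varepsilon_{\rm gen}=\mathbb E_{\rm new}\,g(y_{\rm new},x_{\rm new}^\top\hat w).$$
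We write $|\cdot|$ for the Euclidean norm, $C$ for constants independent of $d$, and $a\simeq b$ when $a-b\to0$ in probability.

**Assumption 1.**

1. $\ell(y,\cdot)$ is convex and nonnegative, and $g(y,\cdot)$ is locally Lipschitz. The functions $\ell$, $|g|$ and $|\partial_zg|$ are at most $Ce^{C(|y|+|z|)}$ at $(y,z)$.
2. $r:\mathbb R^d\to[0,\infty)$ is $\lambda$-strongly convex for a fixed $\lambda>0$, and $r(0)\le C$.
3. $|w_0|$, $|\mu_c|$ and $\|\Sigma_c\|_{\rm op}$ are at most $C$.
4. For each $t$, $\mathbb Ee^{t|y|}$ is bounded in $d$. Uniformly sub-Gaussian labels satisfy this.

This makes the hypotheses of [1, Appendix A.1] precise. Strong convexity is asked there of the loss plus the penalty. The loss of a sample is constant on hyperplanes, so it has to come from $r$. Growth bounds are left implicit there, and ours admit all pseudo-Lipschitz losses and metrics.

We separate the direction seen by the teacher. Put $\pi_c=w_0^\top\mu_c$, $\rho_c=w_0^\top\Sigma_cw_0$, and
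$$e_c=\Sigma_c^{1/2}w_0/\sqrt{\rho_c},\qquad v_c=\Sigma_c^{1/2}e_c,\qquad T_c=(I-e_ce_c^\top)\Sigma_c^{1/2},$$
with $e_c=0$ if $\rho_c=0$. A sample of cluster $c$ can be written
$$x=\mu_c+\gamma v_c+T_c^\top G,\qquad \tau:=w_0^\top x=\pi_c+\sqrt{\rho_c}\,\gamma,\tag{2}$$
where $\gamma\sim\mathcal N(0,1)$ and $G\sim\mathcal N(0,I_d)$ is independent of $(c,\gamma,y)$.

## 3 Main theoretical results

### 3.1 Exact asymptotics

The unknowns are $h_c,k_c,\hat h_c,\hat k_c\in\mathbb R$, $s_c,\hat q_c,\hat V_c\ge0$ and $V_c>0$. They may depend on $d$. Draw $(c,\gamma,y)$ as in (2) and an independent $\zeta\sim\mathcal N(0,1)$, and set
$$\omega=h_c+k_c\gamma+s_c\zeta,\qquad Z=\operatorname{prox}_{V_c\ell(y,\cdot)}(\omega),\qquad f=\frac{Z-\omega}{V_c}.\tag{3}$$
Thus $-f\in\partial\ell(y,Z)$, where subgradients of $\ell$ refer to its second argument. With independent $\xi_1,\dots,\xi_K\sim\mathcal N(0,I_d)$, set
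$$\begin{aligned}B&=\sum_c\Big(\hat h_c\mu_c+\hat k_cv_c+\sqrt{\hat q_c/d}\;\Sigma_c^{1/2}\xi_c\Big),\\ W&=\arg\min_w\Big\{r(w)-B^\top w+\tfrac12\sum_c\hat V_c\,|\Sigma_c^{1/2}w-k_ce_c|^2\Big\}.\end{aligned}\tag{4}$$
Write $\mathsf E_c[\cdot]=\alpha p_c\,\mathbb E[\,\cdot\mid c\,]$. The *replica equations* are
$$\hat h_c=\mathsf E_cf,\qquad \hat k_c=\mathsf E_c[f\gamma],\qquad \hat V_cs_c=-\mathsf E_c[f\zeta],\qquad \hat q_c=\mathsf E_cf^2,\tag{5}$$
$$h_c=\mathbb E\mu_c^\top W,\quad k_c=\mathbb Ev_c^\top W,\quad s_c^2=\mathbb E|\Sigma_c^{1/2}W-k_ce_c|^2,\quad V_c\sqrt{\hat q_c}=\frac{\mathbb E\,\xi_c^\top\Sigma_c^{1/2}W}{\sqrt d}.\tag{6}$$

These are the equations of [1], with the signs and normalization of its ridge examples, in the variables
$$m_c=\sqrt{\rho_c}\,k_c,\qquad q_c=k_c^2+s_c^2,\qquad \sqrt{\rho_c}\,\hat m_c=\hat k_c+\hat V_ck_c .$$
Indeed, expanding the square in (4) shows that $W$ is their proximal vector. Integration by parts in $\zeta$ turns their equation $\hat V_c=-\mathsf E_c\partial_\omega f$ into ours. Their equation for $\hat m_c$ reads
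$$(\rho_c-m_c^2/q_c)\,\hat m_c=\mathsf E_c\big[f\,(\tau-\mathbb E[\tau\mid\omega,c])\big],$$
and it becomes ours because $\tau-\mathbb E[\tau\mid\omega,c]=\sqrt{\rho_c}\,s_c(s_c\gamma-k_c\zeta)/q_c$.

**Theorem 3.1** (Exact asymptotics). *Under Assumption 1, take for each $d$ any solution of (5)–(6). Then*
$$\varepsilon_{\rm tr}\simeq\mathbb E\,\ell(y,Z),\qquad \varepsilon_{\rm gen}\simeq\mathbb E\,g(y,\omega),\qquad \varphi(\hat w)\simeq\mathbb E\varphi(W)$$
*for every sequence of $1$-Lipschitz functions $\varphi$. The second formula also holds for $g(y,z)=\mathbf 1\{y\ne\operatorname{sign}z\}$ if each $q_c$ stays bounded away from zero.*

**Proposition 3.2** (The fixed point). *Suppose also that every $\Sigma_c$ is positive definite and no $\ell(y,\cdot)$ is constant. Fix $d$.*

*(a) All solutions have the same $W$ and $Z$. A solution with all $s_c>0$ is the only one.*

*(b) A solution exists if, for every $\kappa\in\mathbb R$, $\ell(y,\cdot)$ is almost surely differentiable at $\kappa\tau$.*

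*(c) Without the condition in (b), there may be no solution.*

Part (b) covers all differentiable losses, the hinge loss, and the absolute loss with continuous label noise.

### 3.2 Uncorrelated teachers

The *centered mixture* is Model 2.1 with every $\mu_c$ replaced by $0$. Take a solution of its replica equations, and put $\hat\Sigma=\sum_c\hat V_c\Sigma_c$. The next two assumptions are those of [1].

**Assumption 2.** For all $c,c'$, we have $w_0^\top\mu_c\to0$ and $w_0^\top\Sigma_{c'}(\lambda I+\hat\Sigma)^{-1}\mu_c\to0$.

**Assumption 3.** $\ell(-y,-z)=\ell(y,z)$, $P_0(-y\mid-\tau)=P_0(y\mid\tau)$, and $r(w)=\frac\lambda2|w|^2$.

In [1], $\rho_c$ and $\hat V_c$ are treated as constants of order one. We make this explicit: the $\rho_c$ stay bounded away from zero, and either the $\hat V_c$ are bounded or the $\Sigma_c$ are uniformly positive definite. Some such convention is needed. For a sign teacher, shrinking $w_0$ enforces Assumption 2 without changing the data.

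**Theorem 3.3** (Mean universality and Gaussian universality). *Let both mixtures satisfy Assumption 1, and let Assumptions 2 and 3 hold with this convention. Then the two mixtures have asymptotically the same training error and the same test error. In particular, if $\Sigma_c=\Sigma$ for all $c$, these are the errors for the single Gaussian $\mathcal N(0,\Sigma)$.*

The further results of [1], on the limit $\lambda\to0^+$ and on closed forms for isotropic covariances, are not treated here.

## Appendix A. Exact asymptotics: proof of Theorem 3.1

We use three standard facts.

- **Stability.** If $F$ is $\lambda$-strongly convex, the minimizer of $F(w)-B^\top w$ is a $1/\lambda$-Lipschitz function of $B$.
- **Poincaré inequality.** For standard Gaussian $\xi$ and locally Lipschitz $F$, $\operatorname{Var}F(\xi)\le\mathbb E|\nabla F(\xi)|^2$.
- **Interpolation.** Let $Y,Y'$ be Gaussian vectors with equal means, and $\Gamma=\operatorname{Cov}Y-\operatorname{Cov}Y'$. If $H$ is bounded with two bounded continuous derivatives and $\sum_{a,b}\Gamma_{ab}\,\partial_a\partial_bH\ge0$, then $\mathbb EH(Y)\ge\mathbb EH(Y')$. This follows by differentiating along the segment between the two covariances.

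For $u,u'\in\mathbb R^n$, put $\langle u,u'\rangle=\frac1d\sum_iu_iu_i'$. Let $\langle u,u'\rangle_c$ be the same sum restricted to cluster $c$, and let $\|\cdot\|$ and $\|\cdot\|_c$ be the associated norms.

### A.1 A priori bounds

If $-u\in\partial\ell(y,z)$ and $u(z-\omega)\ge0$, the tangent line at $z$ gives
$$\ell(y,z)+|u|\le\ell(y,\omega-\operatorname{sign}u)\le Ce^{C(|y|+|\omega|)}.\tag{7}$$
This applies to $(z,u)=(Z,f)$.

Put $\nu_c=\hat V_cs_c$ and $\eta_c=\hat V_c(\Sigma_c^{1/2}W-k_ce_c)$. Optimality of $W$ and the equations for $k_c,s_c$ give
$$\sigma:=B-\sum_c\Sigma_c^{1/2}\eta_c\in\partial r(W),\qquad \mathbb Ee_c^\top\eta_c=0,\qquad \mathbb E|\eta_c|^2=\nu_c^2,\qquad \mathbb E\eta_c^\top\Sigma_c^{1/2}W=\nu_cs_c.\tag{8}$$

Call a sequence of parameters *admissible* if $\mathbb E|W|^2$ and the $V_c$ are bounded, the last three equations in (6) hold, and the other five equations hold up to $o(1)$. Then $h_c,k_c,s_c$ are bounded. By (7), $f$ and $\ell(y,Z)$ have bounded moments of every order. By (5), $\hat h_c,\hat k_c,\nu_c,\hat q_c$ are bounded. We prove Theorem 3.1 for all admissible sequences.

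**Lemma A.1.** *Solutions are admissible, after setting $V_c=1$ whenever $\hat q_c=0$.*

*Proof.* Equations (5), (6) and (8) give
$$\mathbb E\sigma^\top W=\sum_c(\hat h_ch_c+\hat k_ck_c-\nu_cs_c+\hat q_cV_c)=\alpha\,\mathbb E[fZ].\tag{9}$$
By convexity, $r(0)\ge-\sigma^\top W+\frac\lambda2|W|^2$ and $\ell(y,0)\ge fZ$. Hence $\frac\lambda2\mathbb E|W|^2\le r(0)+\alpha\mathbb E\ell(y,0)\le C$.

Setting $\xi_c$ to zero moves $W$ by at most $\lambda^{-1}\sqrt{\hat q_c/d}\,|\Sigma_c^{1/2}\xi_c|$ and makes it independent of $\xi_c$. So the last equation in (6) gives $V_c\le\operatorname{tr}\Sigma_c/(\lambda d)$ if $\hat q_c>0$. If $\hat q_c=0$, then $f=0$ and $Z=\omega$ on that cluster, and changing $V_c$ has no effect. ∎

Let $X$ be the matrix with rows $x_i^\top$. Optimality of $\hat w$ provides $\hat u\in\mathbb R^n$ with
$$-\hat u_i\in\partial\ell(y_i,x_i^\top\hat w),\qquad X^\top\hat u/d\in\partial r(\hat w).\tag{10}$$

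**Lemma A.2.** *$|\hat w|$ and $\|\hat u\|$ are bounded in probability.*

*Proof.* Let $\hat w_{-i}$ minimize the risk $R_{-i}$ with sample $i$ left out. The event $\mathcal E=\{R(0)\le C\}$ has probability tending to one. On it, strong convexity bounds $|\hat w|$ and every $|\hat w_{-i}|$ by a constant.

By (10), $\hat u_ix_i/d\in\partial R_{-i}(\hat w)$. Monotonicity of $\partial R_{-i}$ gives $\hat u_i\,x_i^\top(\hat w-\hat w_{-i})\ge0$, so (7) applies with $\omega=x_i^\top\hat w_{-i}$. Since $\hat w_{-i}$ is independent of $(x_i,y_i)$, we get $\mathbb E[\hat u_i^2\mathbf 1_{\mathcal E}]\le C$. Markov's inequality concludes. ∎

### A.2 The candidate weights

**Lemma A.3.** *We have $\varphi(W)\simeq\mathbb E\varphi(W)$, $r(W)\simeq\mathbb Er(W)$, and*
$$\mu_c^\top W\simeq h_c,\qquad v_c^\top W\simeq k_c,\qquad |T_cW|\simeq s_c,\qquad \xi_c^\top T_cW/\sqrt d\simeq V_c\sqrt{\hat q_c}.$$

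*Proof.* By stability, $W$ is a $C/\sqrt d$-Lipschitz function of $\xi$. So $C$-Lipschitz functions of $W$ have variance $O(1/d)$. The gradients in $\xi$ of $r(W)$ and $\xi_c^\top\Sigma_c^{1/2}W/\sqrt d$ are at most $C|\sigma|/\sqrt d$ and $C(|W|+|\xi_c|/\sqrt d)/\sqrt d$. As $\mathbb E|\sigma|^2\le C$ by (8), these two functions also have variance $O(1/d)$. Now use (6), the identity $T_cW=\Sigma_c^{1/2}W-(v_c^\top W)e_c$, and $e_c^\top\xi_c/\sqrt d\simeq0$. ∎

Define the $\lambda$-strongly convex function
$$J(w)=r(w)-B^\top w+\sum_c\nu_c|T_cw|.$$

**Lemma A.4.** *The gap $\delta=J(W)-\min J$ tends to zero in probability, and for all $w$,*
$$J(w)-J(W)\ge\tfrac\lambda4|w-W|^2-2\delta.\tag{11}$$

*Proof.* Let $W'$ minimize $J$. Since $\sigma\in\partial r(W)$,
$$0\le\delta\le\sum_c\big(\nu_c|T_cW|-\eta_c^\top\Sigma_c^{1/2}W\big)+\sum_c\big(\eta_c^\top\Sigma_c^{1/2}W'-\nu_c|T_cW'|\big).$$
The first sum has nonpositive mean, by (8) and $\mathbb E|T_cW|\le s_c$. In the second, write $\Sigma_c^{1/2}W'=T_cW'+(v_c^\top W')e_c$. By (8) and Cauchy–Schwarz, its mean is at most
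$$\sum_c\nu_c\Big(\sqrt{\operatorname{Var}|T_cW'|}+\sqrt{\operatorname{Var}(v_c^\top W')}\Big).$$
This is $O(d^{-1/2})$, because $W'$ is also $C/\sqrt d$-Lipschitz in $\xi$. Inequality (11) is strong convexity at the midpoint of $w$ and $W$. ∎

### A.3 An approximate saddle point

Let $L(z)=\frac1d\sum_i\ell(y_i,z_i)$. The Lagrangian of (1) and Gordon's auxiliary function are
$$\begin{aligned}\mathcal L(w,z,u)&=r(w)+L(z)+\langle u,z-Xw\rangle,\\ \mathcal A(w,z,u)&=r(w)+L(z)+\langle u,z-\Omega(w)\rangle-\sum_c\|u\|_c\,\xi_c^\top T_cw/\sqrt d.\end{aligned}$$
Here $\Omega_i(w)=\mu_c^\top w+\gamma_iv_c^\top w+\zeta_i|T_cw|$ for $i$ in cluster $c$. The standard Gaussians $\zeta_i$ and $\xi_c$ are independent of the data.

Applying (3) to each sample gives vectors $\mathbf Z,\mathbf f\in\mathbb R^n$. Our candidate saddle point is $(W,\mathbf Z,\mathbf f)$, and its candidate value is
$$\Phi=\mathbb Er(W)+\alpha\,\mathbb E\ell(y,Z).$$

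**Lemma A.5** (Verification). *Fix a large constant $M$. Uniformly over $|w|\le M$, $\|u\|\le M$ and all $z$,*
$$\mathcal A(W,\mathbf Z,u)\le\Phi+o_P(1),\qquad \mathcal A(w,z,\mathbf f)\ge\Phi+J(w)-J(W)-o_P(1).$$

*Proof.* By Chebyshev's inequality and (5),
$$\langle\mathbf f,1\rangle_c\simeq\hat h_c,\quad\langle\mathbf f,\gamma\rangle_c\simeq\hat k_c,\quad\langle\mathbf f,\zeta\rangle_c\simeq-\nu_c,\quad\|\mathbf f\|_c\simeq\sqrt{\hat q_c},\quad L(\mathbf Z)\simeq\alpha\mathbb E\ell(y,Z).\tag{12}$$
In particular, $|W|\le M$ and $\|\mathbf f\|\le M$ with probability tending to one.

By Lemma A.3, $\|\mathbf Z-\Omega(W)-V_c\mathbf f\|_c\simeq0$ and $\xi_c^\top T_cW/\sqrt d\simeq V_c\|\mathbf f\|_c$. Therefore
$$\mathcal A(W,\mathbf Z,u)=\Phi+\sum_cV_c\big(\langle u,\mathbf f\rangle_c-\|u\|_c\|\mathbf f\|_c\big)+o_P(1).$$
Cauchy–Schwarz gives the first claim. Taking $u=\mathbf f$ gives $\mathcal A(W,\mathbf Z,\mathbf f)\simeq\Phi$.

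Next, (12), $|\xi_c|=O_P(\sqrt d)$ and $e_c^\top\xi_c=O_P(1)$ give
$$\mathcal A(w,z,\mathbf f)=J(w)+L(z)+\langle\mathbf f,z\rangle+o_P(1).$$
Since $-\mathbf f_i\in\partial\ell(y_i,\mathbf Z_i)$, the function $L(z)+\langle\mathbf f,z\rangle$ is smallest at $z=\mathbf Z$. Subtracting the same expansion at $(W,\mathbf Z)$ gives the second claim. ∎

### A.4 Gaussian comparison

**Lemma A.6** ([3, 7]). *Let $\mathcal S\subset\{(w,z):|w|\le M\}$ be a deterministic compact set, let $\mathcal U=\{\|u\|\le M\}$, and let $t=t_d$ be deterministic.*

*(a) If $\min_{\mathcal S}\max_{\mathcal U}\mathcal A\ge t-o_P(1)$, the same holds for $\mathcal L$.*

*(b) If $\max_{\mathcal U}\min_{\mathcal S}\mathcal A\le t+o_P(1)$, the same holds for $\mathcal L$.*

*Proof.* With independent standard Gaussians $\chi_c$, let
$$\mathcal L'=\mathcal L+d^{-1/2}\sum_c\chi_c\|u\|_c|T_cw|.$$
Then $\mathcal L'\simeq\mathcal L$ uniformly on $\mathcal S\times\mathcal U$. Condition on all $(c_i,\gamma_i,y_i)$. By (2), $\mathcal L'$ and $\mathcal A$ are Gaussian processes with the same mean. Their covariances differ by
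$$\Gamma=\frac1d\sum_c\big(\|u\|_c\|u'\|_c-\langle u,u'\rangle_c\big)\big(|T_cw||T_cw'|-(T_cw)^\top T_cw'\big)\ge0,$$
which vanishes when $w=w'$ or $u=u'$.

First replace $\mathcal S$ and $\mathcal U$ by finite subsets. Take a smooth nonincreasing $\phi$ equal to $1$ below $t-2\epsilon$ and to $0$ above $t-\epsilon$. Put
$$H(Y)=\prod_{a\in\mathcal S}\Big(1-\prod_{u\in\mathcal U}\phi(Y_{a,u})\Big).$$
Each factor is nonnegative and nondecreasing, so $\partial_{a,u}\partial_{a',u'}H\ge0$ for $a\ne a'$. For $a=a'$ we have $\Gamma=0$. Interpolation gives $\mathbb EH(\mathcal L')\ge\mathbb EH(\mathcal A)$, hence
$$\mathbb P(\min\max\mathcal L'\ge t-2\epsilon)\ge\mathbb P(\min\max\mathcal A>t-\epsilon).$$
Both processes are continuous, so finer and finer nets extend this inequality to $\mathcal S$ and $\mathcal U$. Averaging over the conditioning proves (a). For (b), apply the same argument to $-\mathcal L'$ and $-\mathcal A$, with $u$ as the outer index. ∎

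### A.5 Training and generalization errors

By Lemma A.2, we may assume $|\hat w|,\|\hat u\|\le M$ at the cost of an event of arbitrarily small probability. Restrict $z$ to a closed ball that contains $\mathbf Z$ and $X\hat w$ with probability tending to one. Its radius may depend on $d$.

*Upper bound.* By (10), $\mathcal L(w,z,\hat u)\ge R(\hat w)$ for all $(w,z)$. So $R(\hat w)\le\max_u\min_{w,z}\mathcal L$. The first inequality of Lemma A.5 and Lemma A.6(b) give
$$R(\hat w)\le\Phi+o_P(1).\tag{13}$$

*Lower bound.* Let $\mathcal B$ be a closed subset of $\{|w|\le M\}$. Since $\mathcal L(\hat w,X\hat w,u)=R(\hat w)$ for all $u$, the event $\hat w\in\mathcal B$ implies $R(\hat w)\ge\min_{w\in\mathcal B,z}\max_u\mathcal L$. The second inequality of Lemma A.5 and Lemma A.6(a) therefore show, for any constant $\kappa$:
$$\text{if }\min_{\mathcal B}J\ge J(W)+\kappa-o_P(1),\ \text{ then }R(\hat w)\ge\Phi+\kappa-o_P(1)\text{ on }\{\hat w\in\mathcal B\}.\tag{14}$$
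Taking the whole ball and $\kappa=0$, Lemma A.4 and (13) give $R(\hat w)\simeq\Phi$.

*Locating the minimizer.* Fix $\epsilon>0$ and take
$$\mathcal B=\big\{|w|\le M:\ |\varphi(w)-\mathbb E\varphi(W)|+|r(w)-\mathbb Er(W)|\ge\epsilon\big\}.$$
Suppose $J(w)\le J(W)+\kappa$ with $0<\kappa\le1$. Then $|J(w)-J(W)|\le\kappa+\delta$, and (11) gives $|w-W|\le C\sqrt\kappa+o_P(1)$. The function $J-r$ is $C$-Lipschitz with probability tending to one, so also $|r(w)-r(W)|\le C\sqrt\kappa+o_P(1)$.

By Lemma A.3, for $\kappa$ small enough in terms of $\epsilon$, no such $w$ lies in $\mathcal B$, with probability tending to one. Then (13) and (14) exclude $\hat w\in\mathcal B$. We conclude that
$$\varphi(\hat w)\simeq\mathbb E\varphi(W),\qquad r(\hat w)\simeq\mathbb Er(W).$$

*The errors.* First, $\varepsilon_{\rm tr}=(R(\hat w)-r(\hat w))/\alpha\simeq\mathbb E\ell(y,Z)$. Next, by (2),
$$\varepsilon_{\rm gen}=\mathbb E_{c,\gamma,y,\zeta}\;g\big(y,\ \mu_c^\top\hat w+\gamma v_c^\top\hat w+\zeta|T_c\hat w|\big).$$
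The three coefficients are Lipschitz functions of $\hat w$, so by Lemma A.3 they are $\simeq h_c,k_c,s_c$. By Assumption 1, the expectation is Lipschitz in these coefficients on bounded sets, uniformly in $d$. Thus $\varepsilon_{\rm gen}\simeq\mathbb Eg(y,\omega)$.

For the classification error, $\omega$ has bounded density when the $q_c$ are bounded below. An $o_P(1)$ change therefore alters its sign with vanishing probability. ∎

## Appendix B. Universality: proof of Theorem 3.3

We show that the centered solution, with a small change of $h_c$, is admissible for the original mixture.

In the centered problem $h_c=\pi_c=0$. By Assumption 3, negating $(\gamma,\zeta,y)$ preserves their law and negates $f$. Hence $\hat h_c=0$.

For the original mixture, keep all parameters except $h_c$, and put
$$h_c=k_c\delta_c,\qquad \delta_c=\pi_c/\sqrt{\rho_c}\to0.$$
Since $\hat h_c=0$, the vector $W$ is unchanged. So the bounds of Lemma A.1 and the last three equations in (6) still hold.

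*The equation for $h_c$.* For the ridge penalty, (4) gives
$$\mathbb E\mu_c^\top W=\sum_{c'}\hat m_{c'}\,\mu_c^\top(\lambda I+\hat\Sigma)^{-1}\Sigma_{c'}w_0 .$$
If the $\hat V_{c'}$ are bounded, so are the $\hat m_{c'}$, and this tends to zero by Assumption 2. Along a subsequence where some $\hat V_{c'}\to\infty$, we have $s_{c'}=\nu_{c'}/\hat V_{c'}\to0$. Uniform positive definiteness then gives $|\mathbb EW-k_{c'}w_0/\sqrt{\rho_{c'}}|\to0$, and again $\mathbb E\mu_c^\top W\to0$. In both cases the equation for $h_c$ holds up to $o(1)$.

*The equations (5).* With $\gamma'=\gamma+\delta_c$, we have $\tau=\sqrt{\rho_c}\,\gamma'$ and $\omega=k_c\gamma'+s_c\zeta$. These are the centered formulas with $\gamma'$ in place of $\gamma$. In cluster $c$, the law of $(\gamma',\zeta,y)$ is within $|\delta_c|$ of its centered counterpart in total variation.

The functions $f$, $f\gamma'$, $f\zeta$, $f^2$, $\ell(y,Z)$ and $g(y,\omega)$ have bounded second moments under both laws. Their expectations therefore differ by $o(1)$. So (5) holds up to $o(1)$, and the predicted errors of the two mixtures agree up to $o(1)$.

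Appendix A now applies to both mixtures and proves the first claim. If all $\Sigma_c=\Sigma$, the centered mixture is $\mathcal N(0,\Sigma)$. ∎

## Appendix C. The fixed point: proof of Proposition 3.2

For any square-integrable $W=W(\xi)$, define $h_c(W)$, $k_c(W)$, $s_c(W)^2$ and $t_c(W)$ as the four right-hand sides in (6). Then $s_c(\cdot)$ is a seminorm, and $h_c,k_c,t_c$ are linear. For functions of $(c,\gamma,y,\zeta)$, write $\|Y\|_c^2=\mathsf E_cY^2$.

Consider the convex program of minimizing $\Phi(W,Z)=\mathbb Er(W)+\alpha\mathbb E\ell(y,Z)$ over $(W,Z,s)\in L^2\times L^2\times\mathbb R^K$, subject to
$$s_c(W)\le s_c,\qquad \|Z-\omega\|_c\le t_c(W),\qquad\text{where }\omega=h_c(W)+k_c(W)\gamma+s_c\zeta.\tag{15}$$

### C.1 Uniqueness

A solution of (5)–(6) gives a feasible point $(W,Z,s)$. For any feasible $(W',Z',s')$, two uses of Cauchy–Schwarz give
$$\mathbb E\sigma^\top W'\ge\sum_c\Big(\hat h_ch_c(W')+\hat k_ck_c(W')-\nu_cs_c'+\sqrt{\hat q_c}\,t_c(W')\Big)\ge\alpha\,\mathbb E[fZ'].$$
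With (9) and convexity, this yields $\Phi(W',Z')\ge\Phi(W,Z)+\frac\lambda2\mathbb E|W-W'|^2$. So every solution minimizes the program, and two solutions share $W$ and $\omega$. Equality in Cauchy–Schwarz then forces $Z'-\omega=V_cf$, that is, $Z'=Z$.

Suppose all $s_c>0$. Given $(c,y)$, the variable $\omega$ has a positive density, and the proximal map is a Lipschitz surjection of $\mathbb R$. So, with positive probability in each cluster, $\ell(y,\cdot)$ has a nonzero derivative at $Z$. There $V_c=(\omega-Z)/\ell'(y,Z)$. This determines $V_c$, then $f$, then the remaining parameters by (5).

### C.2 Existence

We may always lower $s_c$ to $s_c(W)$. To see this, split $s_c\zeta$ into two independent Gaussians, the first of variance $s_c(W)^2$, and average $Z$ over the second. By Jensen's inequality, this preserves feasibility and does not increase $\Phi$. A minimizing sequence with $s_c=s_c(W)$ is bounded in $L^2$. Weak lower semicontinuity gives a minimizer, and we again take $s_c=s_c(W)$.

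The constraints are continuous and convex. They hold strictly, with finite objective, at $W=\sum_c\Sigma_c^{1/2}\xi_c/|\xi|$, $s_c>s_c(W)$, $Z=\omega$. Under these conditions the Karush–Kuhn–Tucker theorem holds in Hilbert space [16]. It gives multipliers $\nu_c,\beta_c\ge0$ and a function $f$ with
$$-f\in\partial\ell(y,Z),\qquad \|f\|_c\le\beta_c,\qquad \mathsf E_c[f(Z-\omega)]=\beta_ct_c(W),\qquad \nu_c=-\mathsf E_c[f\zeta].\tag{16}$$
Moreover, $W$ minimizes $\mathbb E[r(W)-B^\top W]+\sum_c\nu_cs_c(W)$, where $B$ is built from $\hat h_c=\mathsf E_cf$, $\hat k_c=\mathsf E_c[f\gamma]$ and $\hat q_c=\beta_c^2$.

If $W$ is not a deterministic multiple of $w_0$, then all $s_c>0$, and we put $\hat V_c=\nu_c/s_c$. If $W=\kappa w_0$, then $s_c=t_c(W)=0$ and $Z=\kappa\tau$. The hypothesis of (b) makes $f$ independent of $\zeta$, so $\nu_c=0$, and we put $\hat V_c=0$. In both cases the optimality condition for $W$ is that of (4).

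It remains to choose $V_c$. If $\beta_c=0$, then $W$ does not depend on $\xi_c$. So $t_c(W)=0$, $Z=\omega$ and $f=0$ on that cluster, and any $V_c>0$ works.

If $\beta_c>0$, resample $\xi_c$ to get $B',W'$. Strong convexity gives
$$2\beta_ct_c(W)=\mathbb E(B-B')^\top(W-W')\ge\lambda\,\mathbb E|W-W'|^2>0.$$
The last inequality is strict because $B\mapsto W$ is continuous and onto, and $B$ has full support given the other $\xi_{c'}$. By (15) and (16), equality holds in Cauchy–Schwarz. Hence $\|f\|_c=\beta_c$ and $Z-\omega=V_cf$, with $V_c=t_c(W)/\beta_c>0$. All of (3)–(6) now hold.

### C.3 An example with no solution

Take $K=1$, $\mu=0$, $\Sigma=I$, $|w_0|=1$, $y=\tau$, $\ell(y,z)=|y-z|$ and $r=\frac\lambda2|\cdot|^2$. For a feasible point with $s=s(W)$, put $D^2=\mathbb E|W-w_0|^2$. Then $\omega-y\sim\mathcal N(0,D^2)$ and $t(W)\le D$, so
$$\Phi(W,Z)\ge\Phi(w_0,y)+\big(\alpha\,\mathbb E|\gamma|-\sqrt\alpha-\lambda\big)D.$$
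For large $\alpha$, any solution must therefore have $W=w_0$. This gives $\omega=y$, $f=0$ and $B=0$. But then (4) yields $W=\hat Vw_0/(\lambda+\hat V)\ne w_0$, a contradiction. ∎
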